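# A short proof of the Jacod–Lejay–Talay limit theorem for the Brownian dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacod, Lejay and Talay estimate the Brownian dimension of an Itô process from determinants of consecutive increments. Their main result is a law of large numbers with a stable functional central limit theorem, deduced from the general theory of multipower variations. We give a short direct proof that quotes no high-frequency limit theorem and no martingale central limit theorem. The statistic is multilinear in the squared increments, so these can be replaced by the spot covariance one at a time. A single weak-convergence lemma controls the replacement error and yields stable convergence. The proof needs weaker hypotheses than the original. The originally printed asymptotic covariance omits the correlations between overlapping windows. We give a counterexample to that formula and prove the theorem with the correct covariance.

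## 1. The theorem

On a space $(\Omega,\mathcal F,(\mathcal F_t),\mathbf P)$, whose filtration we may assume satisfies the usual conditions, consider the $d$-dimensional process

$$X(t)=X(0)+\int_0^t a(s)\,ds+\int_0^t\sigma(s)\,dW(s),\qquad c=\sigma\sigma^*,\qquad 0\le t\le T.$$

We use two hypotheses.

**(H)** $W$ is a $q$-dimensional Brownian motion, $a$ is predictable and locally bounded, and $\sigma$ is adapted and càdlàg.

**(R)** Either $c$ is a semimartingale, or its paths are a.s. Hölder continuous of some order $\rho\in(1/2,1]$.

Put $h=T/n$ and $\xi_j=h^{-1/2}\big(X(jh)-X((j-1)h)\big)$. For $1\le r\le d$, let $e_r(A)$ be the sum of the principal $r\times r$ minors of $A$, and set

$$H_{r,i}=\frac1{r!}\,e_r\Big(\sum_{j=i}^{i+r-1}\xi_j\xi_j^*\Big),\qquad L_r(t)=\int_0^t e_r(c(s))\,ds.$$

The statistics of [JLT, (24)–(25)] are

$$L^n_r(t)=h\sum_{i=1}^{\lfloor t/h\rfloor-r+1}H_{r,i},\qquad 
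Z^n_{rr'}(t)=h\sum_{i=1}^{\lfloor t/h\rfloor-d-r'+1}H_{r,i}\,(H_{r',i}-H_{r',i+d}).$$

Write $\mathbf E_\Sigma$ and $\operatorname{Cov}_\Sigma$ for moments in the *Gaussian model*, in which $(\xi_j)_{j\in\mathbb Z}$ are i.i.d. $N(0,\Sigma)$. Define

$$\Gamma_{rr'}(\Sigma)=\operatorname{Cov}_\Sigma(H_{r,0},H_{r',0}),\qquad 
\Lambda_{rr'}(\Sigma)=\sum_{|k|<d}\operatorname{Cov}_\Sigma(H_{r,0},H_{r',k}).$$

We abbreviate "uniformly on $[0,T]$ in probability" to u.c.p.

**Theorem.** *Assume* (H).

**(a)** *$L^n_r\to L_r$ and $Z^n_{rr'}\to\int_0^\cdot\Gamma_{rr'}(c(s))\,ds$, u.c.p.*

**(b)** *If* (R) *also holds, then $\sqrt n\,(L^n_r-L_r)_{1\le r\le d}$ converges $\mathcal F$-stably in law, in the Skorokhod space, to*

$$\sqrt T\int_0^\cdot\Lambda(c(s))^{1/2}\,dW'(s),$$

*where $W'$ is a $d$-dimensional Brownian motion independent of $\mathcal F$.*

Part (a) is Theorem 5 of [JLT]. Part (b) is their Theorem 6, with two differences.

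First, [JLT] assumes that $a$ is càdlàg and that $\sigma$ is either Hölder of order greater than $1/2$ (their H1) or an Itô semimartingale (their H2). Each of these implies (R).

Second, **the printed Theorem 6 has $\Gamma$ in place of $\Lambda$, and in that form it is false.** Take $d=2$, $T=1$ and $X=W$, so that $H_{2,i}=\frac12\det(\xi_i,\xi_{i+1})^2$. Given one of its columns $\xi$, the determinant is $N(0,|\xi|^2)$. Since $\mathbf E|\xi|^2=2$ and $\mathbf E|\xi|^4=8$,

$$\operatorname{Var}H_{2,i}=\tfrac34\cdot 8-1=5,\qquad 
\operatorname{Cov}(H_{2,i},H_{2,i+1})=\operatorname{Var}\big(\tfrac12|\xi|^2\big)=1.$$

By the classical central limit theorem for 1-dependent sequences, $\sqrt n\,(L^n_2(1)-1)$ tends to $N(0,7)$. The printed formula gives $N(0,5)$. Apart from this necessary correction, (b) retains the whole statement: the statistic, centring, rate and mode of convergence are the same.

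## 2. Previous proofs and what is new

The proof in [JLT] is a reduction to the multipower variation theorems of Barndorff-Nielsen, Graversen, Jacod, Podolskij and Shephard [BGJPS]. The Hölder case is stated there to be similar. Jacod and Protter [JP, Chapter 8 and §11.2] give the general theory for functions of consecutive increments. That theory accounts for overlaps, so the correct covariance is implicit in it.

These results cover far more test functions than we do. The standard proof of their central limit theorems has three parts:

1. Freeze $\sigma$ and rearrange the frozen statistic into a martingale.
2. Apply Jacod's stable limit theorem [JS, Theorem IX.7.28], checking its conditions against $W$ and against all bounded martingales orthogonal to $W$.
3. Show that freezing costs $o(n^{-1/2})$, by expanding the test function, expanding $\sigma$ along its Itô equation, and using parity.

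The change-of-measure shortcut of Mykland and Zhang [MZ] requires nonsingular $c$, which cannot be assumed in a rank problem. Later rank tests, such as [JPo], use different statistics.

The closest direct argument I know is Guo's treatment [G] of products of two squared increments in dimension one, over a growing window. It isolates the same delicate term as our Lemma 3(ii). It handles that term by separating continuous and jump parts and using the Kunita–Watanabe decomposition, and it obtains the limit law from Jacod's theorem.

The present proof differs in three ways.

- **One telescoping identity replaces parts 1 and 3.** We never expand $\sigma$ or use its characteristics or jump measure.
- **One weak-convergence lemma does two jobs.** Lemma 2 removes the correlation between squared increments and volatility, and it replaces Jacod's theorem.
- **The hypotheses are weaker.** The drift needs no continuity. Regularity is imposed on $c$ rather than on $\sigma$, and $c$ may be any semimartingale, including one with fixed jump times.

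Several ingredients are classical. They are mixed discriminants, the use of Itô's formula on squared increments (as in [JP98]), the martingale-plus-coboundary decomposition [Go], and McLeish's product [M], used for stable convergence as in [HH, Chapter 3].

Besides elementary analysis, we use only Itô calculus, the Doob and Burkholder inequalities, Kolmogorov's tightness criterion, and the following textbook fact [JS, I.4.17]: a semimartingale is the sum of an adapted finite-variation process and a local martingale that starts at $0$ and has bounded jumps.

## 3. Preliminaries and proof of (a)

### Multilinearity

Since $e_r$ is a homogeneous polynomial of degree $r$, there is a symmetric $r$-linear form $D_r$ with $D_r(A,\dots,A)=e_r(A)$. The coefficient of $\lambda_1\cdots\lambda_r$ in $e_r(\sum_k\lambda_kA_k)$ is $r!\,D_r(A_1,\dots,A_r)$.

If $A_k=x_kx_k^*$, every principal $r\times r$ submatrix of $\sum_k\lambda_kA_k$ has the form $V\operatorname{diag}(\lambda)V^*$ with $V$ square. Hence $e_r(\sum_k\lambda_kA_k)=\lambda_1\cdots\lambda_r\,e_r(\sum_k A_k)$. Writing $Y_j=\xi_j\xi_j^*$, we obtain

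$$H_{r,i}=D_r(Y_i,\dots,Y_{i+r-1}),\qquad\text{and so}\qquad \mathbf E_\Sigma H_{r,i}=e_r(\Sigma).\tag{1}$$

### Localization

We may and do assume that $a$ and $\sigma$ are bounded. Indeed, replace them by $a1_{\{|a|\le K\}}$ and $\psi(\operatorname{tr}c)\,\sigma$, where $\psi$ is smooth, has compact support, and equals $1$ on $[0,K]$. This preserves (H) and (R). The statistics and their proposed limits are unchanged on an event whose probability tends to $1$ as $K\to\infty$.

### Arrays

Let $I_j=((j-1)h,jh]$ and $\mathbf E_j=\mathbf E[\,\cdot\mid\mathcal F_{jh}]$. For a process $g$, write $g_j=g(jh)$ and $\bar g_j=h^{-1}\int_{I_j}g(s)\,ds$. Put

$$w_j=\frac{W_j-W_{j-1}}{\sqrt h},\qquad 
\mu_j=\frac1{\sqrt h}\int_{I_j}\sigma\,dW,\qquad 
\varepsilon_j=\sigma_{j-1}(w_jw_j^*-\mathrm{Id})\,\sigma_{j-1}^*.$$

Thus $\xi_j=\mu_j+\sqrt h\,\bar a_j$ and $\mathbf E_{j-1}\varepsilon_j=0$. For $j\le0$, set $\xi_j=0$ and $\bar a_j=0$.

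An *array* is a family of random variables $z_j=z_j^n$, $1\le j\le n$. Vectors and matrices are treated entrywise. An array is

- *tame* if $\sup_{n,j}\mathbf E|z_j|^p<\infty$ for every finite $p\ge1$;
- *small* if it is tame and $h\sum_j\mathbf E|z_j|^2\to0$;
- a *weight* if it is tame and $z_j$ is $\mathcal F_{(j-1)h}$-measurable.

Write $z_j\sim z_j'$ if the difference is small. By Hölder's inequality, a tame array times a small array is small. Hence the relation $\sim$ between tame arrays is preserved by polynomials. It is also preserved by fixed index shifts and by $\mathbf E_{j-1}$. Markov's inequality with $p>1/\delta$ gives

$$n^{-\delta}\max_j|z_j|\xrightarrow{\mathbf P}0\qquad\text{for tame $z$ and every }\delta>0.\tag{2}$$

The arrays $w,\mu,\xi,Y,\varepsilon$ are tame, by Burkholder's inequality. For bounded càdlàg $g$ we have

$$\bar g_j\sim g_j\sim g_{j-1},\qquad \bar a_j\sim\bar a_{j-1},\qquad 
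\xi_j\sim\sigma_{j-1}w_j,\qquad Y_j\sim c_{j-1}+\varepsilon_j.\tag{3}$$

The first two statements follow by dominated convergence, since almost every time is a continuity point of $g$ and a Lebesgue point of $a$. The third follows from

$$h\sum_j\mathbf E|\mu_j-\sigma_{j-1}w_j|^2=\sum_j\mathbf E\int_{I_j}|\sigma(s)-\sigma_{j-1}|^2\,ds\to0,$$

and it implies the fourth.

**Lemma 1.** *Let $f(\Sigma;x_1,\dots,x_m)$ be a polynomial, and let $\hat f(\Sigma)=\mathbf E_\Sigma f(\Sigma;\xi_1,\dots,\xi_m)$. Then*

$$h\sum_{1\le j\le t/h}f(c_{j-1};\xi_{j-m+1},\dots,\xi_j)\longrightarrow\int_0^t\hat f(c(s))\,ds\qquad\text{u.c.p.}$$

*Proof.* The terms with $j<m$ contribute $O_{\mathbf P}(h)$. By (3), the others may be replaced by

$$F_j=f(c_{j-m};\sigma_{j-m}w_{j-m+1},\dots,\sigma_{j-m}w_j).$$

We have $\mathbf E_{j-m}F_j=\hat f(c_{j-m})$. Along each residue class modulo $m$, the variables $F_j-\hat f(c_{j-m})$ are therefore martingale differences. By Doob's inequality, their partial sums multiplied by $h$ are uniformly $O_{\mathbf P}(\sqrt h)$. What remains is a Riemann sum for the bounded càdlàg process $\hat f(c)$. ∎

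**Proof of (a).** Apply Lemma 1 to the summands of $L_r^n$ and $Z^n_{rr'}$. In the Gaussian model the former have mean $e_r(\Sigma)$, by (1). The latter have mean $\Gamma_{rr'}(\Sigma)$, because $H_{r,i}$ and $H_{r',i+d}$ are independent. ∎

## 4. Proof of (b)

### Step 1. Weak convergence

**Lemma 2.** *For every weight $u$, the sums $S_n=\sqrt h\sum_{j=1}^n u_j\varepsilon_j$ are bounded in $L^2$, and $\mathbf E[US_n]\to0$ for every $U\in L^2(\Omega,\mathcal F,\mathbf P)$.*

*Proof.* Absorbing the entries of $\sigma_{j-1}$ into the weight, we may replace $\varepsilon_j$ by $w_jw_j^*-\mathrm{Id}$. Itô's formula then gives

$$S_n^{kl}=\int_0^TK_n^k\,dW^l+\int_0^TK_n^l\,dW^k,\qquad 
K_n(s)=u_j\,\frac{W(s)-W_{j-1}}{\sqrt h}\quad(s\in I_j).$$

The predictable processes $K_n$ are bounded in $L^2(\Omega\times[0,T])$. For each $t$, the integral $\int_0^tK_n\,ds$ is a sum of at most $n$ orthogonal terms of $L^2$ norm $O(h)$, so it tends to $0$ in $L^2$.

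The functions $U1_{[0,t]}$ span a dense subspace of $L^2(\Omega\times[0,T])$. Hence $K_n\to0$ weakly. The Itô integral is a bounded linear map, so it preserves both boundedness and weak convergence. ∎

### Step 2. Replacing one factor

Write $z_j\approx z'_j$ if, for every weight $u$,

$$\sqrt h\,\max_{l\le n}\Big|\sum_{j=1}^l u_j(z_j-z_j')\Big|\xrightarrow{\mathbf P}0.$$

Such relations can be added and multiplied by weights. Moreover,

$$z\text{ small, with $z_j$ $\mathcal F_{jh}$-measurable}\quad\Longrightarrow\quad 
\sqrt h\,z_j\approx0\quad\text{and}\quad z_j\approx\mathbf E_{j-1}z_j.\tag{4}$$

Indeed, $uz$ is small. The first conclusion follows from the triangle inequality. For the second, Doob's inequality bounds the second moment of the relevant maximum by $4h\sum_j\mathbf E|u_jz_j|^2\to0$.

**Lemma 3.** *Assume* (R), *and let $g$ be a polynomial in the entries of $c$. Then*

$$\text{(i)}\ \ \bar g_j\approx g_{j-1},\qquad 
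\text{(ii)}\ \ Y_j(g_j-g_{j-1})\approx0,\qquad 
\text{(iii)}\ \ Y_jg_j\approx(c_{j-1}+\varepsilon_j)\,g_{j-1}.$$

*Proof.* The process $g$ is $\rho$-Hölder or a semimartingale. Statements (i) and (ii) are linear in $g$. Also, by stopping, a local martingale that starts at $0$ and has bounded jumps agrees on $[0,T]$ with a bounded martingale, with probability arbitrarily close to $1$. So it suffices to prove (i) and (ii) for the following two kinds of process.

*Case 1: $g$ has finite variation or is $\rho$-Hölder.* Then

$$\sum_j\sup_{s\in I_j}|g(s)-g_{j-1}|=O(n^\kappa)\quad\text{a.s.},$$

with $\kappa=0$ or $\kappa=1-\rho$. Both errors are at most $O(n^{\kappa-1/2})\max_j|u_j|(1+|Y_j|)$. Since $\kappa<1/2$, this tends to $0$ in probability by (2).

*Case 2: $g$ is a bounded martingale.* The array $\bar g_j-g_{j-1}$ is small and has conditional mean zero, so (4) gives (i).

For (ii), put $\delta_j=g_j-g_{j-1}$ and $z_j=Y_j-c_{j-1}-\varepsilon_j$. Both arrays are small, and $\sum_j\mathbf E\delta_j^2\le\mathbf E g(T)^2$. By Cauchy–Schwarz,

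$$\sqrt h\sum_j\mathbf E|u_jz_j\delta_j|\le\Big(h\sum_j\mathbf E|u_jz_j|^2\Big)^{1/2}\|g(T)\|_2\to0.$$

Together with (4), this gives

$$Y_j\delta_j\approx(c_{j-1}+\varepsilon_j)\delta_j\approx 
\mathbf E_{j-1}[\varepsilon_j\delta_j]=\mathbf E_{j-1}[\varepsilon_j\,g(T)]=:b_j.$$

Fix one matrix entry. Then $u'_j=|u_j|\operatorname{sign}(b_j)$ is again a weight, so Lemma 2 yields

$$\sqrt h\sum_j\mathbf E|u_jb_j|=\mathbf E\Big[g(T)\,\sqrt h\sum_ju_j'\varepsilon_j\Big]\to0.$$

Thus $b_j\approx0$, which proves (ii).

For (iii), recall that $\xi_j=\mu_j+\sqrt h\,\bar a_j$. We have $\mathbf E_{j-1}\mu_j=0$ and, by Itô's isometry, $\mathbf E_{j-1}[\mu_j\mu_j^*]=\mathbf E_{j-1}\bar c_j$. With $\alpha_j=\bar a_j-\bar a_{j-1}$, it follows that

$$\mathbf E_{j-1}\big[Y_j-\bar c_j-\varepsilon_j\big]
=\sqrt h\;\mathbf E_{j-1}\big[\mu_j\alpha_j^*+\alpha_j\mu_j^*+\sqrt h\,\bar a_j\bar a_j^*\big].$$

Both bracketed arrays are small by (3). Hence (4) and (i) give $Y_j\approx\bar c_j+\varepsilon_j\approx c_{j-1}+\varepsilon_j$. Multiply by the weight $g_{j-1}$ and add (ii). ∎

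### Step 3. Telescoping

Fix $r$. For $0\le k\le r$, put

$$B_{k,j}=D_r(\underbrace{Y_{j-k+1},\dots,Y_j}_{k},\underbrace{c_j,\dots,c_j}_{r-k}).$$

For $k\ge1$, expand this in coordinates. Each monomial is the product of a weight, one entry of $Y_j$, and a polynomial in $c_j$. Lemma 3(iii) therefore gives

$$B_{k,j}-B_{k-1,j-1}\approx D_r(Y_{j-k+1},\dots,Y_{j-1},\varepsilon_j,c_{j-1},\dots,c_{j-1}).$$

Sum over $k=1,\dots,r$, and call the sum of the right sides $\zeta_{r,j}$. With the tame array $Q_{r,j}=\sum_{k=1}^{r-1}B_{k,j}$, the result is

$$D_r(Y_{j-r+1},\dots,Y_j)-e_r(c_{j-1})+Q_{r,j}-Q_{r,j-1}\approx\zeta_{r,j}.\tag{5}$$

Now sum over $j\le t/h$ and multiply by $\sqrt h$. By (1), the first term gives $h^{-1/2}L_r^n(t)$. By Lemma 3(i), the second gives $-h^{-1/2}L_r(t)$, up to an error tending to $0$ u.c.p. The $Q$ terms telescope and vanish by (2). Thus, with $\zeta_j=(\zeta_{r,j})_{1\le r\le d}$,

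$$h^{-1/2}(L^n-L)-M^n\to0\quad\text{u.c.p.},\qquad M^n(t)=\sqrt h\sum_{1\le j\le t/h}\zeta_j.\tag{6}$$

Each component of $\zeta_j$ is a fixed finite sum of weights times entries of $\varepsilon_j$. In particular, the $\zeta_j$ are tame martingale differences.

To find their covariance, let $\phi_j$ be $\zeta_j$ with $\varepsilon_j$ replaced by $Y_j-c_{j-1}$. It is a polynomial in $(c_{j-1};\xi_{j-d+1},\dots,\xi_j)$, and $\phi_j\sim\zeta_j$ by (3).

In the Gaussian model, with $c\equiv\Sigma$, multilinearity makes (5) an exact identity with $\phi_{r,j}$ on the right. Consequently $\sum_{j=1}^l\phi_j$ and $\sum_{j=1}^l(H_{r,j}-e_r(\Sigma))_{r\le d}$ differ by boundary terms that are bounded in $L^2$. Divide their covariance matrices by $l$ and let $l\to\infty$. Since the $\phi_j$ are stationary martingale differences in this model, we get $\mathbf E_\Sigma[\phi_0\phi_0^*]=\Lambda(\Sigma)$.

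Returning to $X$, Lemma 1 now gives

$$h\sum_{1\le j\le t/h}\zeta_j\zeta_j^*\longrightarrow C(t):=\int_0^t\Lambda(c(s))\,ds\qquad\text{u.c.p.}\tag{7}$$

### Step 4. The limit law

Fix times $t_1,\dots,t_m\in[0,T]$ and vectors $\theta_1,\dots,\theta_m\in\mathbb R^d$. Put

$$x_j=\sqrt h\sum_{k:\,jh\le t_k}\theta_k^*\zeta_j,\qquad 
A=\sum_{k,l}\theta_k^*\,C(t_k\wedge t_l)\,\theta_l.$$

Then $\sum_jx_j=\sum_k\theta_k^*M^n(t_k)$. By (7) and (2), $\sum_jx_j^2\to A$ and $\max_j|x_j|\to0$ in probability.

Since $c$ is bounded, there is a constant $K$ with $A\le K-1$. Let $\chi_j$ be the indicator of $\{\sum_{l<j}x_l^2\le K\}$. With probability tending to $1$, all the $\chi_j$ equal $1$. Define

$$\Pi_j=\prod_{l\le j}(1+\mathrm i\chi_lx_l),\qquad 
\Theta_n=\prod_{j\le n}\frac{e^{\mathrm i\chi_jx_j}}{1+\mathrm i\chi_jx_j}.$$

We have $|\Theta_n|\le1$, and $e^{\mathrm ix}/(1+\mathrm ix)=\exp(-x^2/2+O(|x|^3))$ as $x\to0$. Hence $\Theta_n\to e^{-A/2}$ in probability, and so strongly in $L^2$. On the other hand,

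$$\Pi_n-1=\mathrm i\sum_j\chi_j\Pi_{j-1}x_j,\qquad |\chi_j\Pi_{j-1}|\le e^{K/2}.$$

The real and imaginary parts of $\chi_j\Pi_{j-1}$ are weights, so Lemma 2 shows that $\Pi_n$ is bounded in $L^2$ and converges weakly to $1$. For every bounded $\mathcal F$-measurable $U$, it follows that

$$\mathbf E\Big[U\exp\Big(\mathrm i\sum_k\theta_k^*M^n(t_k)\Big)\Big]
=\mathbf E[U\Theta_n\Pi_n]+o(1)\longrightarrow\mathbf E\big[Ue^{-A/2}\big].\tag{8}$$

This is stable convergence of the finite-dimensional distributions to those of $\int_0^\cdot\Lambda(c)^{1/2}\,dW'$.

Finally, Burkholder's inequality and tameness give

$$\mathbf E|M^n(lh)-M^n(kh)|^4\le\text{const}\cdot(lh-kh)^2.$$

By Kolmogorov's criterion, the linear interpolations of $M^n$ are tight. By (2), their uniform distance from $M^n$ tends to $0$ in probability. Tightness persists under every probability $U\cdot\mathbf P$ with bounded density $U$, and (8) identifies the limit under each such probability. This is stable functional convergence.

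Since $\sqrt n=\sqrt T\,h^{-1/2}$, (6) completes the proof of (b). ∎

## 5. Statistical consequences

**Consistency of the dimension estimators.** Fix $t\in(0,T]$ and let $R_t=\max_{s<t}\operatorname{rank}c(s)$. Under H1 or H2, $c$ is a.s. continuous at $t$, so including $s=t$ makes no difference. Since $e_r$ is the $r$th elementary symmetric function of the eigenvalues and $c$ is right-continuous, $L_r(t)>0$ exactly when $r\le R_t$.

Let $\rho_n\to0$ with $\sqrt n\,\rho_n\to\infty$. The estimators of [JLT, (34) and (45)] have the form

$$\widehat R_n=\min\{0\le r<d:\ L^n_{r+1}(t)<\rho_n\tau_r^n\},\qquad\min\varnothing=d.$$

The absolute threshold is $\tau^n_r=t$. The relative thresholds are $t^{-r}L_1^n(t)^{r+1}$ and $t^{-1/r}L_r^n(t)^{(r+1)/r}$, the latter read as $1$ when $r=0$. By (a), each $\tau_r^n$ has a finite limit in probability. This limit is positive on $\{R_t=r\}$, provided $r\ge1$ in the relative cases.

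For $r<R_t$, the defining inequality fails with probability tending to $1$, by (a). For $r=R_t<d$, it holds with probability tending to $1$, because (b) gives $L^n_{r+1}(t)=O_{\mathbf P}(n^{-1/2})$ on that event. So, under (H) and (R), the absolute estimator is consistent, and the relative estimators are consistent on $\{R_t\ge1\}$. This recovers Theorems 9 and 11 of [JLT].

**Confidence intervals.** The intervals and tests of [JLT, §6] depend on the asymptotic covariance, so $Z^n$ must be replaced there. Under (H) alone, Lemma 1 supplies a consistent replacement:

$$h\sum_{i=d}^{\lfloor t/h\rfloor-2d+1}\ \sum_{|k|<d}H_{r,i}\,(H_{r',i+k}-H_{r',i+d})
\longrightarrow\int_0^t\Lambda_{rr'}(c(s))\,ds\qquad\text{u.c.p.}$$

## References

- **[BGJPS]** O. E. Barndorff-Nielsen, S. E. Graversen, J. Jacod, M. Podolskij and N. Shephard, A central limit theorem for realised power and bipower variations of continuous semimartingales. In *From Stochastic Calculus to Mathematical Finance*, Springer, 2006, 33–68.
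- **[Go]** M. I. Gordin, The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10 (1969), 1174–1176.
- **[G]** Y. Guo, A note on quarticity estimation based on spot volatility. arXiv:2604.27665 (2026).
- **[HH]** P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*. Academic Press, 1980.
- **[JLT]** J. Jacod, A. Lejay and D. Talay, Estimation of the Brownian dimension of a continuous Itô process. *Bernoulli* 14 (2008), 469–498. arXiv:0805.2072.
- **[JPo]** J. Jacod and M. Podolskij, A test for the rank of the volatility process: the random perturbation approach. *Ann. Statist.* 41 (2013), 2391–2427. arXiv:1212.5490.
- **[JP98]** J. Jacod and P. Protter, Asymptotic error distributions for the Euler method for stochastic differential equations. *Ann. Probab.* 26 (1998), 267–307.
- **[JP]** J. Jacod and P. Protter, *Discretization of Processes*. Springer, 2012.
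- **[JS]** J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
- **[M]** D. L. McLeish, Dependent central limit theorems and invariance principles. *Ann. Probab.* 2 (1974), 620–628.
- **[MZ]** P. A. Mykland and L. Zhang, Inference for continuous semimartingales observed at high frequency. *Econometrica* 77 (2009), 1403–1445.
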